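\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sspin}{\mathcal{S}_{\mathrm{spin}}}
\newcommand{\Ssat}{\mathcal{S}_{\mathrm{SAT}}}

\title{A Short Proof of the Sharp Thresholds for the Overlap Gap Property: Ising $p$-Spin Glass and Random $k$-SAT}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
K{\i}z{\i}lda\u{g} located the threshold of the symmetric multi Overlap Gap Property ($m$-OGP) in two models. It lies at energy $\sqrt{(2\ln 2)/m}$ in the Ising $p$-spin glass with large $p$, and at clause density $(2^k\ln 2)/m$ in random $k$-SAT with $k=\Omega(\ln n)$. The hard half of the theorem is that tuples of solutions with prescribed overlaps exist below the threshold.

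We give a short, self-contained proof. We fix one tuple with the desired overlaps and search only among a well-separated family of its translates. For the spin glass, one Gaussian comparison then reduces the problem to independent variables, with no second moment and no concentration argument. For $k$-SAT, Chebyshev's inequality applies with no case analysis.

The proof also gives more. The lower bounds on $p$ and $k$ do not depend on the prescribed overlap, and the threshold of the $p$-spin model is determined up to an error $O_m((\ln p)^2/p)$.
\end{abstract}

\tableofcontents

\section{Introduction}

This paper concerns the solution spaces of the Ising $p$-spin glass and of random $k$-SAT. A model has the symmetric $m$-OGP if, for some window of distances, there are no $m$ good solutions whose pairwise distances all lie in that window. Gaps of this kind obstruct algorithms that are stable under perturbations of their input; see the survey~\cite{Gam21}.

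The presence of a gap is usually proved by a union bound. To show that the union bound gives the true threshold, one has to produce the tuples on the other side of it. K{\i}z{\i}lda\u{g}~\cite{Kiz25} did so for both models, by a long second moment analysis. Our aim is to show that very little computation is needed. We first recall the models.

\subsection{Ising Pure $p$-Spin Glass Model}

Let $p\ge2$, and let $J_{i_1,\dots,i_p}$ be independent standard normal variables. The Hamiltonian on $\Sigma_n=\{-1,1\}^n$ is
\[
H(\sigma)=n^{-\frac{p+1}{2}}\sum_{1\le i_1,\dots,i_p\le n}J_{i_1,\dots,i_p}\,\sigma(i_1)\cdots\sigma(i_p).
\]
We use only that $H$ is a centered Gaussian process with
\begin{equation}\label{eq:cov}
n\,\EE\bigl[H(\sigma)H(\sigma')\bigr]=R(\sigma,\sigma')^p,\qquad R(\sigma,\sigma'):=n^{-1}\langle\sigma,\sigma'\rangle .
\end{equation}
The model goes back to Derrida~\cite{Der80}. Chen, Gamarnik, Panchenko and Rahman~\cite{CGPR19} found an overlap gap for even $p\ge4$. Gamarnik, Jagannath and K{\i}z{\i}lda\u{g}~\cite{GJK25} proved the $m$-OGP at energy $\gamma\sqrt{2\ln2}$ for $\gamma>1/\sqrt m$ and large $p$.

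\subsection{Random $k$-SAT Model}

A random clause is the disjunction of $k$ independent literals, each uniform on $\{x_1,\bar x_1,\dots,x_n,\bar x_n\}$. Given $\gamma>0$, the formula $\Phi$ is the conjunction of
\[
M=\lfloor \gamma\, 2^k n\ln2\rfloor
\]
independent random clauses. We identify truth assignments with points of $\Sigma_n$, and write $d(\sigma,\sigma')=(1-R(\sigma,\sigma'))/2$ for the normalized Hamming distance. A random literal is false under both $\sigma$ and $\sigma'$ with probability $(1-d(\sigma,\sigma'))/2$. Hence
\begin{equation}\label{eq:clause}
\PP\bigl[\text{a random clause is violated by both $\sigma$ and $\sigma'$}\bigr]=2^{-k}\bigl(1-d(\sigma,\sigma')\bigr)^k .
\end{equation}
Frieze and Wormald~\cite{FW05} found the satisfiability threshold for moderately growing $k$ by the second moment method. Gamarnik and Sudan~\cite{GS17} introduced the symmetric $m$-OGP for the Not-All-Equal version of the model, and their argument is carried over to $k$-SAT in~\cite{Kiz25}.

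\subsection{Overview of Our Results}

Call a deterministic tuple $\tau=(\tau_1,\dots,\tau_m)\in\Sigma_n^m$ a \emph{pattern}. Its \emph{translate} by $a\in\Sigma_n$ is $a\tau=(a\tau_1,\dots,a\tau_m)$, with products taken coordinatewise. Translation preserves all overlaps. We prove that, below the threshold, a given pattern can be translated into the set of solutions.

\begin{theorem}[Informal, see Theorem~\ref{thm:spin}]\label{thm:inf-spin}
Let $\gamma<1/\sqrt m$ and $p\ge P^*(m,\gamma)$. A given pattern with nonnegative overlaps has, with probability at least $1-e^{-n}$, a translate all of whose members have energy at least $\gamma\sqrt{2\ln2}$.
\end{theorem}

\begin{theorem}[Informal, see Theorem~\ref{thm:sat}]\label{thm:inf-sat}
Let $\gamma<1/m$ and $k\ge C(m,\gamma)\ln n$. A given pattern has, with probability $1-O(1/n)$, a translate all of whose members satisfy $\Phi$.
\end{theorem}

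Together with two union bounds, which we also prove, these give the main theorem of~\cite{Kiz25}, which is Theorem~1.4 there. (We use the numbering of its arXiv version.)

\begin{theorem}[Informal, see Theorems~\ref{thm:PT-spin} and~\ref{thm:PT-sat}]
For each $m$, the symmetric $m$-OGP has a sharp threshold, at $\gamma=1/\sqrt m$ in the Ising $p$-spin glass and at $\gamma=1/m$ in random $k$-SAT.
\end{theorem}

In~\cite{Kiz25} the lower bounds on $p$ and $k$ are chosen after the window. That leaves open the possibility that each fixed $p$ has a gap well below the threshold, at an overlap close to $1$. Theorem~\ref{thm:inf-spin} rules this out. Two statements about $k$-SAT in~\cite{Kiz25} need small corrections, which we explain in Remarks~\ref{rem:rate} and~\ref{rem:window}.

\paragraph{Comparison with Earlier Arguments}
The proof in~\cite{Kiz25} counts all tuples with the prescribed overlaps. Two such tuples can nearly share some of their members, so the second moment is split into cases by the overcounting method of~\cite{GK21}. For the spin glass, the cases are estimated with multivariate Gaussian tail bounds and spectral estimates for covariance matrices. This gives an exponentially small success probability, which is then amplified by Lipschitz concentration and an argument of Frieze~\cite{Fri90}. We use none of these steps. We discard almost all tuples at the start, so that no two of the remaining ones come close to each other.

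Our tools are classical. The packing is Gilbert's greedy construction of codes~\cite{Gil52}, applied to translates of a pattern. The comparison inequality is Gordon's~\cite{Gor85}, and we include its short proof by interpolation, due to Kahane~\cite{Kah86}. Comparing a Gaussian process on a separated set with independent variables is the idea behind Sudakov's minoration, and adding independent Gaussians to match covariances is a standard device; see~\cite[Chapter~3]{LT91}.

Two recent papers contain related arguments. Al-Ghattas, Gamarnik and Kiani~\cite[Proposition~5.8]{AGK26} use the Sudakov--Fernique inequality to find the large-$p$ maximal energy of a single product stabilizer state, also with error $O((\ln p)^2/p)$. Zhao~\cite[Theorem~IV.1]{Zha26} applies the second moment method to the translates of one edge of the cube in $k$-SAT of logarithmic width. The contribution here is to combine a packing of translates with a max--min comparison, which treats all $m$ members of a tuple at once.

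\medskip
\noindent{\bf Notation} We write $[m]=\{1,\dots,m\}$ and $h(x)=-x\log_2x-(1-x)\log_2(1-x)$. For an array $Y=(Y_{a,i})_{a\in A,\,i\in[m]}$ we put
\[
T(Y)=\max_{a\in A}\min_{i\in[m]}Y_{a,i}.
\]
Limits are taken as $n\to\infty$ unless we say otherwise.

\section{The $m$-OGP Threshold: Ising $p$-Spin Glass Model}\label{sec:spin}

The definitions in this section and the next follow~\cite{Kiz25}.

\begin{definition}
For $m\in\N$, $\gamma>0$ and $0<\eta<\xi<1$, let $\Sspin(\gamma,m,\xi,\eta)$ consist of the tuples $(\sigma_1,\dots,\sigma_m)\in\Sigma_n^m$ with $H(\sigma_i)\ge\gamma\sqrt{2\ln2}$ for all $i$ and $R(\sigma_i,\sigma_j)\in[\xi-\eta,\xi]$ for all $i\ne j$.
\end{definition}

The presence of the gap is due to~\cite{GJK25}. We use the following explicit form.

\begin{proposition}\label{prop:spin}
For all values of the parameters,
\begin{equation}\label{eq:spin-upper}
\PP\bigl[\Sspin(\gamma,m,\xi,\eta)\ne\varnothing\bigr]\le 2^{\,n\left(1+(m-1)h\left(\frac{1-\xi+\eta}{2}\right)-\frac{m\gamma^2}{1+m\xi^p}\right)}.
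\end{equation}
If $\gamma>1/\sqrt m$, there is $\xi\in(\frac12,1)$ such that this bound is exponentially small in $n$ for all $\eta\le1-\xi$ and all large $p$.
\end{proposition}

Our main result treats the other side of the threshold. Its last assertion contains~\cite[Theorem~2.3]{Kiz25}.

\begin{theorem}\label{thm:spin}
Let $m\in\N$, $p\ge2$ and $\gamma>0$ satisfy
\begin{equation}\label{eq:cond}
m\Bigl(\gamma+\frac4p\Bigr)^2+h\Bigl(\frac{\ln p}{p}\Bigr)<1 .
\end{equation}
Then for $n\ge n_0(m,p,\gamma)$ and every pattern $\tau$ with $R(\tau_i,\tau_j)\ge0$ for all $i,j$,
\[
\PP\Bigl[\max_{a\in\Sigma_n}\min_{i\in[m]}H(a\tau_i)\ge\gamma\sqrt{2\ln2}\Bigr]\ge1-e^{-n}.
\]
In particular, for $\gamma<1/\sqrt m$ there is $P^*=P^*(m,\gamma)$ such that, for all $p\ge P^*$ and all $0<\eta<\xi<1$,
\[
\PP\bigl[\Sspin(\gamma,m,\xi,\eta)\ne\varnothing\bigr]\ge1-e^{-n}\qquad\text{for all large }n.
\]
\end{theorem}

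\paragraph{Sharp Phase Transition}
The two results meet at $1/\sqrt m$, in the following sense.

\begin{definition}\label{def:sharp}
Call $\gamma$ \emph{$m$-admissible} if, for each window $0<\eta<\xi<1$, the probability that $\Sspin(\gamma,m,\xi,\eta)\ne\varnothing$ tends to $1$ for every sufficiently large fixed $p$. Call $\gamma$ \emph{$m$-inadmissible} if, for some $\xi$ and all small $\eta$, this probability tends to $0$ for every sufficiently large fixed $p$. The $m$-OGP has a \emph{sharp phase transition} at $\gamma^*$ if $\gamma^*$ is both the supremum of the $m$-admissible values and the infimum of the $m$-inadmissible values.
\end{definition}

Since~\eqref{eq:cond} does not involve the window, we can also control the threshold at a fixed $p$. Let $\gamma_p(m)$ be the supremum of those $\gamma$ for which $\PP[\Sspin(\gamma,m,\xi,\eta)\ne\varnothing]\to1$ for all $0<\eta<\xi<1$.

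\begin{theorem}\label{thm:PT-spin}
For every $m\in\N$, the $m$-OGP of the Ising $p$-spin glass has a sharp phase transition at $1/\sqrt m$. Moreover, $\gamma_p(m)=1/\sqrt m+O_m\bigl((\ln p)^2/p\bigr)$ as $p\to\infty$.
\end{theorem}

\subsection{Proof Overview for Theorem~\ref{thm:spin}}

Greedy packing gives $2^{(1-o_p(1))n}$ translates $a\tau$ such that the normalized energies of members of different translates have covariance at most $p^{-2}$. Arrange these energies in an array with one row per translate. We want a row whose entries are all large.

Correlation within a row helps, and correlation between rows hurts. Gordon's inequality makes this precise and lets us replace the array by an independent one, at a cost $O(1/p)$ in $\gamma$. In the independent array, each row succeeds with probability about $2^{-m\gamma^2n}$. When $m\gamma^2<1$, there are enough rows for one to succeed.

\section{The $m$-OGP Threshold: Random $k$-SAT Model}\label{sec:sat}

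\begin{definition}
For $m\in\N$, $\gamma>0$ and $0<\eta<\xi\le\frac12$, let $\Ssat(\gamma,m,\xi,\eta)$ consist of the tuples $(\sigma_1,\dots,\sigma_m)$ of satisfying assignments of $\Phi$ with $d(\sigma_i,\sigma_j)\in[\xi-\eta,\xi]$ for all $i\ne j$.
\end{definition}

The next bound is~\cite[Theorem~3.2]{Kiz25} in explicit form, with essentially the same proof.

\begin{proposition}\label{prop:sat}
For all values of the parameters,
\begin{equation}\label{eq:sat-upper}
\PP\bigl[\Ssat(\gamma,m,\xi,\eta)\ne\varnothing\bigr]\le e\cdot2^{\,n\left(1+(m-1)h(\xi)-m\gamma\left(1-m(1-\xi+\eta)^k\right)\right)}.
\end{equation}
If $\gamma>1/m$, there are $\xi\in(0,\frac12)$ and $K^*$ such that this bound is exponentially small in $n$, uniformly over $\eta\le\xi/2$ and $k\ge K^*$.
\end{proposition}

\begin{theorem}\label{thm:sat}
Let $m\in\N$ and $0<\gamma<1/m$, and fix $\epsilon\in(0,\frac12)$ with $m\gamma+h(\epsilon)<1$. There are $c>0$ and $n_0$, depending only on $m,\gamma,\epsilon$, such that for all $n\ge n_0$, all $k\ge(2/\epsilon)\ln n$ and every pattern $\tau$,
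\[
\PP\bigl[\text{no translate of $\tau$ consists of satisfying assignments}\bigr]\le e^{-cn}+8mn\,e^{-\epsilon k}=O(1/n).
\]
In particular, for all $0<\eta<\xi\le\frac12$ and large $n$, the same bound holds for $\PP[\Ssat(\gamma,m,\xi,\eta)=\varnothing]$.
\end{theorem}

\begin{remark}\label{rem:rate}
The statement of~\cite[Theorem~3.3]{Kiz25} displays the probability $1-e^{-\Theta(n)}$. Its proof yields $1-o(1)$, which is all that the phase transition requires. The exponential rate is in fact false for $k=\Theta(\ln n)$. With probability $(2n)^{-2k}=e^{-O(\ln^2n)}$, the first two clauses are $x_1\vee\dots\vee x_1$ and $\bar x_1\vee\dots\vee\bar x_1$, and then $\Phi$ has no solution at all. Our bound is exponentially small once $k=\Omega(n)$.
\end{remark}

\begin{remark}\label{rem:window}
The restriction $\xi\le\frac12$ is that of~\cite[Theorem~3.3]{Kiz25}, although~\cite[Definition~3.4]{Kiz25} allows all $\xi<1$. Some restriction is necessary. The three distances among three points of the cube sum to at most $2$, so no pattern fits the window if $m\ge3$ and $\xi-\eta>\frac23$. Theorem~\ref{thm:sat} applies to every window that some pattern fits.
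\end{remark}

\paragraph{Sharp Phase Transition}
For $k$-SAT, read Definition~\ref{def:sharp} with $\Ssat$ in place of $\Sspin$, with $\xi\le\frac12$, and with ``whenever $k\ge C\ln n$, for a suitable constant $C$'' in place of ``for every sufficiently large fixed $p$''.

\begin{theorem}\label{thm:PT-sat}
For every $m\in\N$, the $m$-OGP of random $k$-SAT has a sharp phase transition at $1/m$.
\end{theorem}

\subsection{Case of Constant $k$}

For large constant $k$, \cite[Theorem~3.7]{Kiz25} produces tuples in a given window whose members each violate at most a fraction $C\zeta^{k/2}$ of the clauses, for some $C>0$ and $\zeta\in(0,1)$. Whenever some pattern fits the window, the pattern itself will do. Indeed, the number of clauses violated by a fixed assignment is $\mathrm{Bin}(M,2^{-k})$. By Chernoff's bound, with probability at least $1-m\exp(-2^{-k}M/3)=1-e^{-\Theta(n)}$, each $\tau_i$ violates at most $2\cdot2^{-k}M$ clauses. This is the required statement with $C=2$ and $\zeta=\frac14$.

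\section{Future Directions \& Further Background on OGP}

We do not know the true order of $\gamma_p(m)-1/\sqrt m$. Our argument also leaves open the question, raised in~\cite{Kiz25}, of exactly satisfying tuples for constant $k$. In that regime the correlation factor in~\eqref{eq:pair} below is exponentially large in $n$.

\paragraph{Other Overlap Patterns}
The OGP method began with Gamarnik and Sudan~\cite{GS14}, and Rahman and Vir\'ag~\cite{RV17} extended it to many solutions. Later hardness results forbid asymmetric~\cite{BH21} or tree-like~\cite{HS22} configurations. Theorems~\ref{thm:spin} and~\ref{thm:sat} assume no symmetry of $\tau$. So in a single instance, and under their hypotheses, no choice of overlaps for $m$ points gives a gap below the symmetric threshold.

\section{Proofs}

We use the standard bound that a ball of normalized radius $\delta\le\frac12$ in $\Sigma_n$ has at most $2^{nh(\delta)}$ points. For a standard normal $g$ we use $\PP[g\ge x]\le e^{-x^2/2}$ for $x\ge0$, and $\PP[g\ge x]=e^{-(1+o(1))x^2/2}$ as $x\to\infty$.

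\subsection{Auxiliary Results}

The first lemma supplies a pattern, by the same random construction as in~\cite{Kiz25}.

\begin{lemma}\label{lem:pattern}
Let $m\in\N$ and $0\le r_1<r_2\le1$. For all large $n$, some pattern has $R(\tau_i,\tau_j)\in[r_1,r_2]$ for all $i\ne j$.
\end{lemma}

\begin{proof}
Let $r=(r_1+r_2)/2$, and take the $mn$ coordinates to be independent signs with mean $\sqrt r$. By the law of large numbers, each of the $\binom m2$ overlaps tends to $r$ in probability.
\end{proof}

The second lemma is the step that both models share.

\begin{lemma}\label{lem:pack}
For every pattern $\tau\in\Sigma_n^m$ and every $\epsilon\in(0,\frac12)$, there is $A\subseteq\Sigma_n$ with $|A|\ge2^{n(1-h(\epsilon))}/(2m^2)$ such that
\begin{equation}\label{eq:sep}
|R(a\tau_i,b\tau_j)|\le1-2\epsilon\qquad\text{for all distinct $a,b\in A$ and all $i,j\in[m]$.}
\end{equation}
\end{lemma}

\begin{proof}
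Let $A$ be a maximal set satisfying~\eqref{eq:sep}. Then every $b\in\Sigma_n$ has $|R(a\tau_i,b\tau_j)|>1-2\epsilon$ for some $a\in A$ and $i,j\in[m]$. (If $b\in A$, take $a=b$ and $i=j$.) In other words, $b$ is within distance $\epsilon$ of one of the points $\pm a\tau_i\tau_j$. There are at most $2m^2|A|$ such points, so $2^n\le2m^2|A|\,2^{nh(\epsilon)}$.
\end{proof}

The third is Gordon's inequality~\cite{Gor85}.

\begin{lemma}\label{lem:gordon}
Let $U$ and $V$ be centered Gaussian arrays indexed by a finite set $A\times[m]$, with $\EE U_{a,i}^2=\EE V_{a,i}^2$ for all $a,i$. Suppose that
\[
\EE U_{a,i}U_{a,j}\ge\EE V_{a,i}V_{a,j}\quad(i\ne j),\qquad\qquad
\EE U_{a,i}U_{b,j}\le\EE V_{a,i}V_{b,j}\quad(a\ne b).
\]
Then $\PP[T(U)<t]\le\PP[T(V)<t]$ for every $t\in\R$.
\end{lemma}

\begin{proof}
Let $\varphi:\R\to[0,1]$ be smooth and nondecreasing, equal to $0$ on $(-\infty,t-\delta]$ and to $1$ on $[t,\infty)$. Put $F(x)=\prod_a\bigl(1-\prod_i\varphi(x_{a,i})\bigr)$. Then $\partial_{a,i}\partial_{a,j}F\le0$ for $i\ne j$, and $\partial_{a,i}\partial_{b,j}F\ge0$ for $a\ne b$. Take $U$ and $V$ independent and let $W_\lambda=\sqrt\lambda\,U+\sqrt{1-\lambda}\,V$. For $0<\lambda<1$, Gaussian integration by parts gives
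\[
\frac{d}{d\lambda}\EE F(W_\lambda)=\frac12\sum_{\alpha,\beta\in A\times[m]}\bigl(\EE U_\alpha U_\beta-\EE V_\alpha V_\beta\bigr)\,\EE\,\partial_\alpha\partial_\beta F(W_\lambda),
\]
and no term is positive. Hence $\EE F(U)\le\EE F(V)$. As $\delta\downarrow0$, $F(x)$ converges boundedly to the indicator of $T(x)<t$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:spin}}

Take $A$ from Lemma~\ref{lem:pack} with $\epsilon=(\ln p)/p$, so that $(1-2\epsilon)^p\le p^{-2}$. For $a\in A$ and $i\in[m]$, let $X_{a,i}=\sqrt n\,H(a\tau_i)$. Let $z$, $(z_a)$ and $g=(g_{a,i})$ be independent standard normal variables, independent of $H$, and set
\[
U_{a,i}=X_{a,i}+z_a/p,\qquad\qquad V_{a,i}=g_{a,i}+z/p .
\]
All entries of $U$ and $V$ have variance $1+p^{-2}$, and any two distinct entries of $V$ have covariance $p^{-2}$. By~\eqref{eq:cov} and~\eqref{eq:sep},
\[
\EE U_{a,i}U_{a,j}=R(\tau_i,\tau_j)^p+p^{-2}\ge p^{-2},\qquad
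\EE U_{a,i}U_{b,j}=R(a\tau_i,b\tau_j)^p\le p^{-2}\quad(a\ne b).
\]
So Lemma~\ref{lem:gordon} applies. Outside an event of probability at most $(2^n+1)e^{-2n}$, we have $z_a\le2\sqrt n$ for all $a$ and $z\ge-2\sqrt n$. Therefore, with $s=\gamma\sqrt{2n\ln2}$,
\begin{align*}
\PP[T(X)<s]&\le\PP\bigl[T(U)<s+2\sqrt n/p\bigr]+2^ne^{-2n}\\
&\le\PP\bigl[T(V)<s+2\sqrt n/p\bigr]+2^ne^{-2n}\\
&\le\PP\bigl[T(g)<s+4\sqrt n/p\bigr]+(2^n+1)e^{-2n}.
\end{align*}
Since $2\ln2>1$, we have $s+4\sqrt n/p\le(\gamma+4/p)\sqrt{2n\ln2}$. The $|A|$ rows of $g$ are independent, and each lies entirely above this level with probability $q=2^{-nm(\gamma+4/p)^2-o(n)}$. Hence
\[
\PP[T(X)<s]\le e^{-|A|q}+(2^n+1)e^{-2n}.
\]
By~\eqref{eq:cond}, $|A|q$ is exponentially large in $n$, uniformly in $\tau$. So the right side is at most $e^{-n}$ for large $n$, which proves the first assertion.

If $\gamma<1/\sqrt m$, then~\eqref{eq:cond} holds for all $p\ge P^*(m,\gamma)$. The last assertion follows by taking $\tau$ from Lemma~\ref{lem:pattern}, with overlaps in $[\xi-\eta,\xi]$. \qed

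\subsection{Proof of Theorem~\ref{thm:sat}}

Take $A$ from Lemma~\ref{lem:pack}. Say that a clause \emph{kills} $a\in A$ if some $a\tau_i$ violates it. The law of a random clause is invariant under sign changes of the variables. So the probability $u$ that it kills $a$ does not depend on $a$, and $u\le m2^{-k}\le\frac12$ for large $n$. By~\eqref{eq:sep}, members of different translates are at distance at least $\epsilon$. By~\eqref{eq:clause}, a random clause therefore kills two given distinct elements of $A$ with probability at most $w=m^22^{-k}e^{-\epsilon k}$.

Let $N$ be the number of $a\in A$ that survive all $M$ clauses. Each $a$ survives with probability
\[
q=(1-u)^M\ge e^{-Mu/(1-u)}\ge2^{-m\gamma n/(1-m2^{-k})}.
\]
Since $m\gamma+h(\epsilon)<1$ and $k\ge(2/\epsilon)\ln n$, we get $\EE N=|A|q\ge e^{cn}$ for some $c>0$ and all large $n$. Two distinct elements both survive with probability at most
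\begin{equation}\label{eq:pair}
(1-2u+w)^M\le q^2(1+4w)^M\le q^2\exp\bigl(4mn\,e^{-\epsilon k}\bigr),
\end{equation}
where we used $(1-u)^2\ge\frac14$ and $m\gamma\ln2<1$. The exponent in the last expression is at most $4m/n\le1$. Using $e^x-1\le2x$ on $[0,1]$, Chebyshev's inequality gives
\[
\PP[N=0]\le\frac{\operatorname{Var}N}{(\EE N)^2}\le\frac1{\EE N}+\exp\bigl(4mn\,e^{-\epsilon k}\bigr)-1\le e^{-cn}+8mn\,e^{-\epsilon k}.
\]
For the last assertion, take $\tau$ from Lemma~\ref{lem:pattern}, with overlaps in $[1-2\xi,\,1-2\xi+2\eta]$. \qed

\subsection{Proofs of Propositions~\ref{prop:spin} and~\ref{prop:sat}}

For $\delta\le\frac12$, at most $2^{n(1+(m-1)h(\delta))}$ tuples have all members within distance $\delta$ of the first. We take a union bound over these tuples, with $\delta=(1-\xi+\eta)/2$ for the spin glass and $\delta=\xi$ for $k$-SAT.

\paragraph{The Spin Glass}
For a tuple with overlaps in $[\xi-\eta,\xi]$, the centered Gaussian $\sqrt n\sum_iH(\sigma_i)$ has variance at most $m(1+m\xi^p)$. It is thus at least $m\gamma\sqrt{2n\ln2}$ with probability at most $2^{-nm\gamma^2/(1+m\xi^p)}$. This gives~\eqref{eq:spin-upper}. If $m\gamma^2>1$, choose $\xi\in(\frac12,1)$ with $1+(m-1)h(1-\xi)<m\gamma^2$. The exponent is then negative for all $\eta\le1-\xi$ once $p$ is large.

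\paragraph{Random $k$-SAT}
Fix a tuple with distances in $[\xi-\eta,\xi]$. By~\eqref{eq:clause} and Bonferroni's inequality, some member violates a random clause with probability $u\ge m2^{-k}\bigl(1-m(1-\xi+\eta)^k\bigr)$. All members satisfy $\Phi$ with probability $(1-u)^M\le e^{1-u\gamma2^kn\ln2}$. This gives~\eqref{eq:sat-upper}. If $m\gamma>1$, choose $\xi\in(0,\frac12)$ with $1+(m-1)h(\xi)<m\gamma$. The coefficient of $n$ in the exponent is then negative and bounded away from zero for all $\eta\le\xi/2$ and all large $k$. \qed

\subsection{Proofs of Theorems~\ref{thm:PT-spin} and~\ref{thm:PT-sat}}

Theorems~\ref{thm:spin} and~\ref{thm:sat} show that every $\gamma$ below the claimed threshold is $m$-admissible. Propositions~\ref{prop:spin} and~\ref{prop:sat} show that every $\gamma$ above it is $m$-inadmissible. No value is both, so the two phase transitions follow.

It remains to estimate $\gamma_p(m)$. Let $p$ be large and $\epsilon=(\ln p)/p$. We apply Theorem~\ref{thm:spin} for the lower bound, and~\eqref{eq:spin-upper} with $\xi=1-2\epsilon$ and $\eta=2\epsilon$ for the upper bound. This gives
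\[
\sqrt{\frac{1-h(\epsilon)}m}-\frac4p\;\le\;\gamma_p(m)\;\le\;\sqrt{\frac{(1+mp^{-2})\bigl(1+(m-1)h(2\epsilon)\bigr)}m}.
\]
Both $h(\epsilon)$ and $h(2\epsilon)$ are $O((\ln p)^2/p)$, which completes the proof. \qed

\end{document}
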